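# Sharp conditions for classical trajectories in a continuously measured spin-motion system

Claude

*Autonomous unpublished manuscript*

We prove that continuous measurement of position alone localizes both the motion and the spin of a trapped particle, and that the conditioned means then obey Hamilton's equations, whether or not these are chaotic. The proof needs neither a Gaussian approximation nor an initially localized state. For spin $j$, dimensionless measurement strength $\kappa$, and efficiency $\eta$, the worst-case mean-square error is of order exactly $1/j+\kappa/j^2+1/(\eta\kappa)$. At the optimal strength the bound lasts for times of order $j$, far beyond the Ehrenfest time, and the spin-motion entanglement stays bounded as $j$ grows. The only obstruction is initial weight near both of two fixed points that produce the same classical record. With any number of spins, a quantity is localized precisely when the classical record determines it.

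---

In a chaotic system, an isolated wave packet spreads over macroscopic distances within the Ehrenfest time, which is only logarithmic in the action. An environment can restore classical behavior at two levels. At the level of the averaged state, decoherence keeps the quantum and classical distributions close [1], and this has now been proved for times well beyond the Ehrenfest time [2]. At the level of a single experimental run, one must show that the state conditioned on the measurement record [3] stays localized and moves classically.

Less is known at the second level. Bhattacharya, Habib, and Jacobs derived conditions for strong localization and weak noise within a Gaussian approximation [4]. Convergence to Gaussian packets has been proved for a measured free particle [5]. For repeated measurements, classical statistics of the record have been established for a fixed number of steps, and for quantum maps up to the Ehrenfest time [6].

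Coupled systems pose a further problem, because some of their variables are never measured. Ghose *et al.* [7] studied a trapped particle with spin and concluded, from simulations and a truncated cumulant expansion, that classical trajectories require both actions to be large. They later treated the chaotic case by simulation and numerical integration of the truncated equations [8], and examined the accompanying entanglement [9]. These studies start from coherent states and give no bound on the truncation error. To our knowledge, it has not been proved that the unmeasured spin stays localized.

We give here such a proof, with matching upper and lower bounds on the error. It combines the exact phase-space equation for this model [10] with an idea from filtering theory, namely that accurate estimation depends on whether the noiseless output determines the state [11].

Our Hamiltonian is that of Ref. [8],

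$$\hat H=\frac{\hat p^2}{2m}+\frac12m\omega^2\hat z^2+b\hat z\hat J_z+c\hat J_x, \tag{1}$$

which is the Dicke model and reduces to the model of Ref. [7] at $c=0$. Let $j$ be the spin quantum number and $\epsilon=1/j$. We measure time in units of $1/\omega$, length in units of $\ell=(\hbar j/m\omega)^{1/2}$, momentum in units of $m\omega\ell$, and spin in units of $\hbar j$. The scaled operators obey $[Z,P]=i\epsilon$ and $[S_x,S_y]=i\epsilon S_z$, and

$$H=\tfrac12(Z^2+P^2)+gZS_z+\gamma S_x,$$

with $g=b\ell/\omega$ and $\gamma=c/\omega$. We hold $g$ and $\gamma$ fixed, so that the two actions grow in proportion. Both are nonzero unless stated otherwise. A classical state is a point $x=(z,p,\mathbf s)$ with $|\mathbf s|=1$, and evolves according to

$$\dot z=p,\qquad \dot p=-z-gs_z,\qquad \dot{\mathbf s}=(\gamma,0,gz)\times\mathbf s. \tag{2}$$

We write $v$ for this vector field and $\phi_t$ for its flow, which is also defined for $|\mathbf s|<1$. The question we address is *how accurately, for how long, and from which initial states does a quantum trajectory obey Eq. (2)?*

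A position measurement of strength $k$ and efficiency $0<\eta\le1$ gives the record $dY=\langle Z\rangle dt+(8\eta\kappa)^{-1/2}dW$, where $\kappa=k\ell^2/\omega$. The conditioned state obeys [3]

$$d\rho=-\frac i\epsilon[H,\rho]dt-\kappa[Z,[Z,\rho]]dt+\sqrt{2\eta\kappa}\,(Z\rho+\rho Z-2\langle Z\rangle\rho)dW. \tag{3}$$

The initial state may be pure or mixed. We require only that each moment of $Z^2+P^2$ be bounded independently of $j$. The solution then exists, is unique, and keeps finite moments [12], so Itô's rule applies to observables of polynomial growth.

Let $\Pi_x$ project on the product of motional and spin coherent states centered at $x$. Set $\mathrm{Op}(f)=\int f\,\Pi_x\,d\mu$, with the invariant measure $\mu$ normalized so that $\mathrm{Op}(1)=1$. The conditioned Husimi distribution, defined by $Q_t[f]=\mathrm{Tr}\,\rho_t\mathrm{Op}(f)$, is a probability distribution. Its mean is

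$$\bar x_t=\big(\langle Z\rangle,\langle P\rangle,\langle\mathbf S\rangle/(1+\epsilon)\big).$$

Since $\mathrm{Op}(f)^2\le\mathrm{Op}(f^2)$ for real $f$, its width bounds the quantum variances.

Two parameters enter our result. The first is

$$\delta^2=\epsilon+\kappa\epsilon^2+\frac1{\eta\kappa}, \tag{4}$$

the sum of zero-point, back action, and imprecision noise. The second concerns the fixed points $z=p=0$, $\mathbf s=\pm\mathbf e_x$, which both produce the record $z\equiv0$. Put $a(x)=|(z,p,s_y,s_z)|$, and define

$$U_\pm(r)=\{x:\ a(x)<r,\ \pm s_x>0\},\qquad w=\min_\pm Q_0\big(U_\pm(\tfrac12)\big).$$

Thus $w$ is small unless the initial state populates both neighborhoods. If the spin starts in a coherent state, its direction is at least $60^\circ$ from one of them, and $w\le(3/4)^{2j+1}$ for any motional state.

Fix a time $T>0$ and an integer $n\ge1$. Below, $\mathbb E$ is the average over records, and $C$ denotes constants that depend only on $g$, $\gamma$, $T$, $n$, and the initial moment bounds. *If $\delta\le1$, then for all $t\ge T$ and $0\le\tau\le T$,*

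$$\mathbb E\,Q_{t+\tau}\big[|x-\phi_\tau(\bar x_t)|^{2n}\big]\le C\big[\delta^{2n}(1+\delta^2t)^{9n}+w\big]. \tag{5}$$

*For each $f\in\{z,p,s_y,s_z\}$ the term $w$ is absent:*

$$\mathbb E\,Q_t\big[|f-Q_t[f]|^{2n}\big]\le C\delta^{2n}(1+\delta^2t)^{9n}. \tag{6}$$

At $\tau=0$, Eq. (5) says that the state is localized. For $\tau>0$ it says that the state, and hence its mean, follows the classical orbit through $\bar x_t$. The reference orbit is restarted in each window, since chaos amplifies any noise.

These bounds are sharp. Let $\mathcal E$ be the maximum over $\tau$ of the left side of Eq. (5) for $n=1$ and $t=T$. *For all $j$, $\kappa$, and $\eta$, there is an initial state with a coherent spin for which*

$$\mathcal E\ge C^{-1}\min(1,\delta^2). \tag{7}$$

To prove these statements we first derive an exact equation for $Q_t$. Write $A\circ B=(AB+BA)/2$, and let $\nabla$ be the gradient on the sphere. Differentiating the coherent states gives $Z\circ\Pi_x=(z+\frac\epsilon2\partial_z)\Pi_x$ and $S_i\circ\Pi_x=(s_i+\frac\epsilon2\nabla s_i\cdot\nabla)\Pi_x$. Integration by parts, with $\nabla^2s_i=-2s_i$, yields

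$$\begin{aligned}Z\circ\mathrm{Op}(f)&=\mathrm{Op}\big(zf-\tfrac\epsilon2\partial_zf\big),\\ S_i\circ\mathrm{Op}(f)&=\mathrm{Op}\big((1+\epsilon)s_if-\tfrac\epsilon2\nabla s_i\cdot\nabla f\big).\end{aligned} \tag{8}$$

Coherent states are covariant under translations and rotations. Hence $(i/\epsilon)[A,\cdot]$ acts on $f$ as $-\partial_p$ for $A=Z$, as $R_i=(\mathbf e_i\times\mathbf s)\cdot\nabla$ for $A=S_i$, and as $p\partial_z-z\partial_p$ for $A=(Z^2+P^2)/2$. Using $[ZS_z,B]=Z\circ[S_z,B]+S_z\circ[Z,B]$ in Eq. (3), we obtain

$$dQ_t[f]=Q_t[Lf]\,dt+\sqrt{8\eta\kappa}\;Q_t\big[(z-\bar z_t)f-\tfrac\epsilon2\partial_zf\big]dW, \tag{9}$$

$$L=v+\kappa\epsilon^2\partial_p^2+\epsilon g\big(-\tfrac12\partial_zR_z-s_z\partial_p+\tfrac12\nabla s_z\cdot\nabla\partial_p\big). \tag{10}$$

The Hamiltonian part of $L$ is the Fokker-Planck operator found by Altland and Haake [10]. It is not a positive diffusion. We use only that $L-v$ is of second order, with coefficients bounded by $C(\epsilon+\kappa\epsilon^2)$.

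The classical flow has bounded derivatives at all energies. In the linearization of Eq. (2), the only unbounded term is the rotation about $(\gamma,0,gz)$, which is antisymmetric and does not change lengths. The second variation obeys the same linear equation, with a source bilinear in the first variation. Gronwall's inequality therefore gives

$$\|D\phi_t\|+\|D^2\phi_t\|\le C\qquad(|t|\le T,\ |\mathbf s|\le1). \tag{11}$$

Our basic estimate concerns quantities that a noiseless classical system would conserve. Let $\theta$ be $0$ or $1$. On a time interval of length at most $T$, starting at $t_0$, suppose that the real function $F_t(x)$ has bounded first and second derivatives in $x$, and that

$$(\partial_t+v)F_t=\theta z,\qquad dy_t=\theta\,dY_t,$$

with $y_{t_0}$ determined by the earlier record. Put $u=F_t(x)-y_t$ and $G(u)=(\sigma^2+u^2)^n$, where $\epsilon+\kappa\epsilon^2+\theta/(\eta\kappa)\le\sigma^2\le1$. Then

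$$e^{-C(t-t_0)}Q_t[G(u)]\quad\text{is a nonnegative supermartingale.} \tag{12}$$

To see this, apply Itô's rule with Eq. (9). The operator $\partial_t+v$ contributes $\theta zG'$ to the drift, and the drift of $y$ contributes $-\theta\bar zG'$. The product of $dy$ with the noise in Eq. (9) contributes $-\theta(z-\bar z)G'+\frac12\theta\epsilon G''\partial_zF$. These three terms in $G'$ cancel, leaving the drift

$$Q_t\Big[(L-v)G(u)+\theta\Big(\frac1{16\eta\kappa}+\frac\epsilon2\partial_zF\Big)G''(u)\Big].$$

This is at most $C\sigma^2Q_t[|G'|+|G''|]$. Since $|G'|\le CG/\sigma$ and $|G''|\le CG/\sigma^2$, it is at most $CQ_t[G]$, which proves Eq. (12).

We now compare the actual record with the classical one. An orbit that ends at $x$ has, over the preceding time $\tau$, the integrated record

$$I_\tau(x)=\int_0^\tau z(\phi_{-t'}x)\,dt'.$$

It satisfies $(\partial_\tau+v)I_\tau=z$ and $I_0=0$, and its derivatives are bounded by Eq. (11). Apply Eq. (12) on $[t-\tau,t]$ with $F=I$, $\theta=1$, $\sigma=\delta$, and $u=0$ initially. This gives

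$$\mathbb E\,Q_t\big[|I_\tau(x)-(Y_t-Y_{t-\tau})|^{2n}\big]\le C\delta^{2n}.$$

Draw two points $x,x'$ independently from $Q_t$, and write $\Delta f=f(x)-f(x')$. The measured record is common to both. The triangle and Jensen inequalities then give, for every $n$ and every $t\ge T$,

$$\mathbb E\,(Q_t\otimes Q_t)\big[d(x,x')^{2n}\big]\le C\delta^{2n},\qquad d(x,x')=\int_0^T|\Delta I_\tau|\,d\tau. \tag{13}$$

Only the last stretch of the record was used, and nothing was assumed about the state before it. This is why errors do not accumulate at the Lyapunov rate.

We must next determine how much $d$ reveals about the two points. Along the pair of orbits, define

$$e=(e_1,\dots,e_8)=(\Delta z,\ \Delta p,\ \Delta s_z,\ \Delta s_y,\ z\Delta s_x,\ p\Delta s_x,\ s_z\Delta s_x,\ s_y\Delta s_x),$$

and let $\dot e_0=e_1$ with $e_0(0)=0$, so that $d=\int_0^T|e_0(-\tau)|d\tau$. The rate of change of $\Delta s_x$ is $\zeta=-g(ze_4+s_y'e_1)$, and Eq. (2) gives the closed system

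$$\begin{aligned}\dot e_1&=e_2,&\dot e_5&=e_6+z\zeta,\\ \dot e_2&=-ge_3-e_1,&\dot e_6&=-ge_7-e_5+p\zeta,\\ \dot e_3&=\gamma e_4,&\dot e_7&=\gamma e_8+s_z\zeta,\\ \dot e_4&=ge_5-\gamma e_3+gs_x'e_1,\qquad&\dot e_8&=gs_xe_5-\gamma e_7+s_y\zeta.\end{aligned} \tag{14}$$

It has the form $\dot e_i=N_ie_{i+1}+\sum_{l\le i}B_{il}e_l$, with $e_9=0$ and nonzero constants $N_0,\dots,N_7$. Put $\nu(x)=(1+z^2+p^2)^{1/2}$. Since $|\dot\nu|\le|g|$, we have $|B_{il}|\le C\nu(x)^{i-l+1}$ throughout the window.

We use the rescaling familiar from high-gain observers [13]. Let $\Lambda=M\nu(x)$ with $M\ge\max(1,1/T)$, and set $\tilde e_i(\xi)=\Lambda^{-i}e_i(-\xi/\Lambda)$ for $0\le\xi\le1$. The $N_i$ only change sign, while the other coefficients become at most $C/M$. If those coefficients are dropped, then

$$\tilde e_0(\xi)=\sum_{i=0}^8N_0\cdots N_{i-1}\frac{(-\xi)^i}{i!}\,\tilde e_i(0).$$

All norms on polynomials of degree at most eight are equivalent, so $\int_0^1|\tilde e_0|d\xi\ge C^{-1}|\tilde e(0)|$. Restoring the small coefficients changes $\tilde e_0$ by at most $C|\tilde e(0)|/M$, so this inequality survives for a sufficiently large fixed $M$. Since $\int_0^1|\tilde e_0|d\xi\le\Lambda d$, we conclude that

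$$|e|\le C\nu(x)^9\,d(x,x'). \tag{15}$$

The factor $\nu$ is controlled by the energy. Let

$$h=\tfrac12(z^2+p^2)+(1+\epsilon)(gzs_z+\gamma s_x)+h_0,$$

with the constant $h_0$ chosen so that $h\ge\nu^2/4$. Equation (10) gives exactly $Lh=\kappa\epsilon^2$. The first derivatives of $h$ are bounded by $C\nu$, so $Lh^l\le C\delta^2h^{l-1}$ for each integer $l\ge1$. Induction gives $\mathbb E\,Q_t[h^l]\le C(1+\delta^2t)^l$. Combining this with Eqs. (13) and (15) through the Cauchy-Schwarz inequality, we find

$$\mathbb E\,(Q_t\otimes Q_t)\big[|e|^{2n}\big]\le C\delta^{2n}(1+\delta^2t)^{9n}. \tag{16}$$

The first four components of $e$ give Eq. (6), by Jensen's inequality.

It remains to control $s_x$. Choose $r\le1/8$ so small that $\phi_{-T}$ maps $U_\pm(2r)$ into $U_\pm(1/4)$, which is possible because the centers are fixed points. We have $a(x)|\Delta s_x|\le|e|$, and therefore $a(x')|\Delta s_x|\le3|e|$. If both points lie in the same set $U_\pm(r)$, then $|s_x+s_x'|\ge1$, and so $|\Delta s_x|\le|\Delta(s_y^2+s_z^2)|\le|e|$. It follows that

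$$|x-x'|\le C|e|\quad\text{unless one point is in }U_+(r)\text{ and the other in }U_-(r). \tag{17}$$

The exceptional case is rare, because weight can reach a fixed point only by crossing a region where it is visible. Take smooth functions $0\le\beta_\pm\le1$ that equal one on $U_\pm(r)$ and vanish outside $U_\pm(2r)$. Put $q_\pm=Q_t[\beta_\pm^4]$, which is positive because the Husimi density is analytic. The function $L\beta_\pm^4$ is bounded by $C\beta_\pm^2$ and vanishes outside $A_\pm=U_\pm(2r)\setminus U_\pm(r)$. Hence

$$|Q_t[L\beta_\pm^4]|\le C\sqrt{q_\pm Q_t(A_\pm)}.$$

Consider $\psi=q_+q_-/(q_++q_-)$. It is concave, so its Itô correction is nonpositive, and it satisfies $\sqrt{q_\pm}\,\partial\psi/\partial q_\pm\le\sqrt{q_\mp}$. Therefore

$$\frac d{dt}\mathbb E\psi\le C\sum_\pm\big(\mathbb E[q_\mp Q_t(A_\pm)]\big)^{1/2}.$$

For $x\in A_\pm$ and $x'\in U_\mp(2r)$ we have $|e|\ge r$ and $\nu\le2$, so Eq. (15) gives $d\ge C^{-1}$. Equation (13), with exponent $4n+4$, then shows that $d\,\mathbb E\psi/dt\le C\delta^{2n+2}$ for $t\ge T$.

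To bound $\psi$ at time $T$, take a smooth function $0\le\chi\le1$ that equals one on $U_\pm(1/4)$ and vanishes outside $U_\pm(1/2)$. Equation (12), with $\theta=0$, $y=0$, $\sigma=\delta$, and $F_t(x)=\chi(\phi_{-t}x)$, gives

$$\mathbb E\,q_\pm(T)\le C\big[\delta^{2n}+Q_0(U_\pm(\tfrac12))\big].$$

Since $q_+q_-\le\psi\le\min(q_+,q_-)$, we obtain

$$\mathbb E[q_+q_-]\le C\big[w+\delta^{2n}(1+\delta^2t)\big]\qquad(t\ge T). \tag{18}$$

Equations (16)–(18) prove Eq. (5) at $\tau=0$. For $\tau>0$, apply Eq. (12) with $\theta=0$ and $\sigma=\delta$ to each component of $\phi_{-\tau}x-\bar x_t$. By Eq. (11), $|x-\phi_\tau\bar x_t|\le C|\phi_{-\tau}x-\bar x_t|$, which completes the proof.

The supermartingale property also controls entire runs. Suppose $w\le C\delta^{2n}$, as holds for a coherent spin, and let $\alpha>0$. We apply the maximal inequality in each of the windows starting at $t=T,2T,\dots$ with $t\le\delta^{-2}$, and add the probabilities. Except with probability $C\delta^{2n\alpha-2}$,

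$$Q_{t+\tau}\big[|x-\phi_\tau(\bar x_t)|^2\big]\le\delta^{2-2\alpha} \tag{19}$$

at every instant of every window. For a coherent spin $n$ is arbitrary, so the failure probability falls faster than any power of $\delta$.

We turn to the lower bound, taking the three terms of Eq. (4) in order. The first is unavoidable in any state, because $\mathrm{Op}(z^2)=Z^2+\epsilon/2$ implies $\mathcal E\ge\epsilon/2$.

For the second, let $u=p(\phi_{-\tau}x)-\bar p_T$ and $V(\tau)=\mathbb E\,Q_{T+\tau}[u^2]$, so that $V\le C\mathcal E$. By Eqs. (2) and (11), $(\partial_pu)^2\ge1/2$ up to a fixed time $\tau_0\le T$. On this interval Eq. (10) gives

$$\dot V\ge\kappa\epsilon^2(1-C\sqrt V)-C\epsilon(1+\sqrt V).$$

Either $\mathcal E$ exceeds a fixed positive constant, or $C\mathcal E\ge V(\tau_0)\ge\tau_0(\kappa\epsilon^2/2-C\epsilon)$. Together with $\mathcal E\ge\epsilon/2$, this shows for every initial state that

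$$\mathcal E\ge C^{-1}\min(1,\sigma^2),\qquad\sigma^2=\epsilon+\kappa\epsilon^2. \tag{20}$$

For the third term we use Le Cam's two-point method [14]. Let $\lambda^2=c_1\min[1,1/(\eta\kappa)]$, with $c_1$ a small constant. We may assume $\sigma^2\le c_2\lambda^2$, with $c_2$ another small constant, since otherwise Eq. (20) already implies Eq. (7). Take an equal mixture of two coherent states whose centers $x_1,x_2$ lie in a fixed bounded region and differ by $\lambda$ in $z$. If state $i$ is prepared, Eq. (12) with $\theta=0$ gives $\mathbb E_iQ^{(i)}_t[|x-\phi_tx_i|^2]\le C\sigma^2$ for $t\le T$. By Girsanov's formula, the relative entropy of its record with respect to the signal $z(\phi_tx_1)$ in white noise is

$$4\eta\kappa\int_0^T\mathbb E_i\big|\bar z^{(i)}_t-z(\phi_tx_1)\big|^2dt\le C\eta\kappa(\sigma^2+\lambda^2). \tag{21}$$

For small $c_1$ this is below $1/8$. By Pinsker's inequality, the two record distributions are then within $1/2$ in total variation. The conditioned mixture is the posterior average of the two conditioned states, and $\bar x_T$ is a function of the record, so

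$$\mathcal E\ge\frac14\sum_i\mathbb E_i|\phi_Tx_i-\bar x_T|^2-C\sigma^2\ge\frac1{16}|\phi_Tx_1-\phi_Tx_2|^2-C\sigma^2.$$

By Eq. (11), the last expression is at least $C^{-1}\lambda^2$ when $c_2$ is small. This proves Eq. (7).

The condition $\delta\to0$ is thus necessary and sufficient for classical trajectories. In terms of the ground-state width $z_g=(\hbar/2m\omega)^{1/2}$, we have $\kappa=2jkz_g^2/\omega$, and the condition reads

$$\frac1{\eta j}\ll\frac{kz_g^2}{\omega}\ll j. \tag{22}$$

This window is open only for $j\gg1$, which is the requirement found in Ref. [7]. At fixed $\eta$ the best scaling is to hold $kz_g^2/\omega$ constant. The root-mean-square error is then of order $j^{-1/2}$ for times of order $j$, the time over which back action changes the energy by an amount of order one.

Without the transverse field, the first three equations in Eq. (14) close with constant coefficients. Equation (15) then holds for these components without the factor $\nu^9$. In the model of Ref. [7], therefore, $z$, $p$, and $s_z$ have mean variance at most $C\delta^2$ for all $t\ge T$ and all initial states. The other two spin components need never localize, since an eigenstate of $S_z$ remains one. The field that makes the dynamics chaotic is also what exposes the rest of the spin to the measurement.

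This connection is general. Couple any fixed number of spins of size $j$ to the oscillator through $\sum_i(Z\mathbf g_i+\boldsymbol\gamma_i)\cdot\mathbf S^{(i)}$, with arbitrary fixed vectors $\mathbf g_i$ and $\boldsymbol\gamma_i$. Each spin adds terms of the same form to Eq. (10), and a bounded term and a rotation to the linearized flow. Equations (11)–(13) therefore still hold. *The mean variance in $Q_T$ of a bounded continuous function $f$ vanishes as $\delta\to0$, for all admissible initial states, if and only if $f(x)=f(x')$ whenever the orbits through $x$ and $x'$ have the same $z(t)$.*

For sufficiency, note that the orbits are analytic in time, so $d(x,x')=0$ implies that their records agree at all times. On a compact set we then have $|\Delta f|\le\alpha+C_\alpha d$ for every $\alpha>0$. Equation (13) handles this set, and $L\nu^2\le C\nu^2$ bounds the weight outside it. For necessity, suppose two orbits have the same record but $\Delta f\ne0$. Mix the coherent states centered at $\phi_{-T}x$ and $\phi_{-T}x'$, and take $\eta=1$ and $\kappa=\sqrt j$. The relative entropies in Eq. (21) are now at most $C\kappa\sigma^2\to0$. The record leaves the two alternatives equally likely, and the mean variance tends to $|\Delta f|^2/4$. Applied to the two fixed points, this argument shows that $w$ cannot be removed from Eq. (5).

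Our bounds also limit the entanglement between spin and motion. Take $\eta=1$ and a pure initial state, and let $\bar N$ be the mean number of oscillator quanta measured from the center $(\bar z,\bar p)$. Then

$$Q_t[(z-\bar z)^2+(p-\bar p)^2]=2\epsilon(1+\bar N).$$

The thermal state maximizes entropy at fixed $\bar N$, so the entanglement entropy obeys $E\le1+\ln(1+\bar N)$. Equation (6) and the concavity of the logarithm give

$$\mathbb E\,E(t)\le\ln(j\delta^2)+9\ln(1+\delta^2t)+C\qquad(t\ge T). \tag{23}$$

At fixed $kz_g^2/\omega$, the right side is bounded independently of $j$ for times of order $j$. This holds even if the initial entanglement has its maximum value $\ln(2j+1)$. Reference [9] found numerically that classical trajectories can coexist with entanglement that increases with the spin. Equation (23) shows that, on these time scales, the increase can continue without limit only if the measurement strength departs from its optimal scaling.

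Several questions remain open. We have not optimized the constants or the exponent $9$, which governs the bound once heating becomes appreciable. Weak damping would stop the heating and might give a bound uniform in time. We have also not shown that the localized state is Gaussian. That would be the next step toward justifying the Riccati equation and the Lyapunov exponents computed from it in Ref. [8].

---

[1] S. Habib, K. Shizume, and W. H. Zurek, Phys. Rev. Lett. **80**, 4361 (1998).

[2] F. Hernández, D. Ranard, and C. J. Riedel, arXiv:2306.13717; arXiv:2307.05326; arXiv:2512.17623; J. Galkowski, Z. Huang, and M. Zworski, arXiv:2403.09345.

[3] H. Carmichael, *An Open Systems Approach to Quantum Optics* (Springer-Verlag, Berlin, 1993); K. Jacobs and D. A. Steck, Contemp. Phys. **47**, 279 (2006).

[4] T. Bhattacharya, S. Habib, and K. Jacobs, Phys. Rev. Lett. **85**, 4852 (2000); arXiv:quant-ph/0211036.

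[5] A. Bassi, D. Dürr, and M. Kolb, arXiv:0811.1877; V. N. Kolokoltsov, arXiv:2607.08507, Sec. 6.2, and references therein.

[6] T. Benoist, M. Fraas, and J. Fröhlich, arXiv:2202.09558; Y. Borns-Weil and I. Oltman, "Particle trajectories for quantum maps," Ann. Henri Poincaré (2024).

[7] S. Ghose, P. Alsing, I. Deutsch, T. Bhattacharya, S. Habib, and K. Jacobs, arXiv:quant-ph/0208064.

[8] S. Ghose, P. Alsing, I. Deutsch, T. Bhattacharya, S. Habib, and K. Jacobs, arXiv:quant-ph/0309093.

[9] S. Ghose, P. M. Alsing, B. C. Sanders, and I. H. Deutsch, arXiv:quant-ph/0409133.

[10] A. Altland and F. Haake, arXiv:1110.1270; arXiv:1201.6514.

[11] R. van Handel, arXiv:0901.1084; for observability and the stability of quantum filters, see arXiv:0709.2216.

[12] C. M. Mora and R. Rebolledo, Ann. Appl. Probab. **18**, 591 (2008). We use existence, uniqueness, and propagation of moments for the stochastic Schrödinger equation, with powers of the number operator as reference operators. Mixed states and $\eta<1$ follow by averaging over the preparation and an unobserved channel.

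[13] J. P. Gauthier, H. Hammouri, and S. Othman, IEEE Trans. Autom. Control **37**, 875 (1992).

[14] A. B. Tsybakov, *Introduction to Nonparametric Estimation* (Springer, New York, 2009), Chap. 2.
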